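\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PC}[1]{\textsc{$#1$-Pseudo-Cover}}
\newcommand{\SF}[1]{\textsc{$\mathcal S(#1)$-Factor}}
\newcommand{\problem}[3]{\begin{center}\begin{tabular}{rp{0.75\textwidth}}
\textsc{Problem:}&#1\\ \textsc{Input:}&#2\\ \textsc{Question:}&#3
\end{tabular}\end{center}}

\title{Computational complexity of pseudo-covers\\ and of packing by covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

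\begin{document}
\maketitle

\begin{abstract}
A graph covers a graph $H$ if it has a locally bijective homomorphism to $H$. A pseudo-covering is a homomorphism that becomes locally bijective after some edges of the source graph are deleted. The notion comes from distributed computing. It is closely related to perfect packings by covers, where the deleted edges need not be mapped to edges. Chalopin and Paulusma determined the complexity of the two corresponding decision problems for complete bipartite targets.

We classify both problems for all connected simple targets. For pseudo-coverings we prove a dichotomy between polynomial-time solvability and NP-completeness, with an explicit criterion that can be tested in polynomial time. The tractable cases are solved by linear programming, and every graph is an induced subgraph of a tractable target. For packings we prove NP-completeness whenever the target has at least three vertices.
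\end{abstract}

\section{Introduction}

A homomorphism from a graph $G$ to a graph $H$ is a \emph{covering projection} if it maps the neighborhood of each vertex bijectively onto the neighborhood of its image. In that case $G$ \emph{covers} $H$. Angluin~\cite{Ang} brought covers into distributed computing, where they describe the symmetries that anonymous processors cannot break. Weaker models of communication lead to weaker kinds of projection. In his study of election and naming by local computations on edges, Chalopin~\cite{Cha} introduced \emph{pseudo-coverings}. These are the homomorphisms $G\to H$ that restrict to a covering projection on some spanning subgraph of $G$.

For a fixed target $H$, the complexity of several kinds of homomorphism is understood. Hell and Ne\v{s}et\v{r}il~\cite{HN} classified ordinary homomorphisms, and Fiala and Paulusma~\cite{FP} classified locally surjective ones. Abello, Fellows and Stillwell~\cite{AFS} asked for a classification of the problem \textsc{$H$-Cover}, which is to decide whether an input graph covers $H$. Regular targets were settled in~\cite{KPT,Fia}, and Klav\'ik, Klav\'ikov\'a and Kratochv\'il~\cite{KKK} recently proved a dichotomy for all connected targets without semi-edges.

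Chalopin and Paulusma~\cite{CP} studied the following two problems, in which the cover has to be found inside the input graph.

\problem{\PC{H}}{A graph $G$.}{Is there a pseudo-covering from $G$ to $H$?}
\problem{\SF{H}}{A graph $G$.}{Does some spanning subgraph of $G$ cover $H$?}

Here $\mathcal S(H)$ is the family of connected covers of $H$, so the second problem asks for a perfect packing by members of this family. Chalopin and Paulusma settled both problems for complete bipartite $H$, the second one even for bipartite inputs. Some further cases of \SF{H} follow from classical results. The only connected cover of a tree is the tree itself, so the theorem of Kirkpatrick and Hell~\cite{KH} on perfect $H$-packings applies to trees. For cycles, the problem asks for a $2$-factor with restricted cycle lengths, which was studied by Hell, Kirkpatrick, Kratochv\'il and K\v{r}\'i\v{z}~\cite{HKKK}.

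Both problems are at least as hard as \textsc{$H$-Cover}, since no edge can be deleted when $G$ and $H$ have the same average degree. This says nothing about the many targets for which \textsc{$H$-Cover} is easy. To our knowledge, both classifications have remained open.

\subsection*{Our results and motivation}

Call a partition of $V_H$ \emph{balanced} if the following holds whenever two of its parts $A$ and $B$, possibly equal, are joined by an edge: there is a random ordered pair $(u,v)$ of adjacent vertices such that $u$ is uniform on $A$ and $v$ is uniform on $B$. Every equitable partition is balanced, but the converse fails. We show that $H$ has a unique coarsest balanced partition, and we call its parts the \emph{blocks} of $H$. (They are unrelated to $2$-connected components.) Two vertices are \emph{twins} if they have the same neighborhood.

\begin{theorem}\label{thm:pseudo}
Let $H$ be a connected graph. The problem \PC{H} is solvable in polynomial time if $H\neq C_4$ and any two distinct vertices that lie in the same block and have a common neighbor are twins of degree at most two. Otherwise it is NP-complete. Given $H$, one can decide in polynomial time which case applies.
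\end{theorem}

\begin{theorem}\label{thm:factor}
Let $H$ be a connected graph. The problem \SF{H} is solvable in polynomial time if $H$ has at most two vertices. Otherwise it is NP-complete.
\end{theorem}

Among complete bipartite targets, only stars satisfy the condition of Theorem~\ref{thm:pseudo}. One might therefore expect few tractable targets, and no non-bipartite ones. In fact, any connected graph becomes tractable when suitable numbers of leaves are attached to its vertices (Example~\ref{ex:leaves}). On the other hand, a graph with a perfect matching has a single block. So the path on four vertices is already a hard target.

Neither problem allows us to prescribe the image of a vertex, and the main task in our reductions is to force such images. We do this by counting. If a part of the input is attached to the rest through few vertices, then all fibers meet it in almost the same number of vertices. Bok, Fiala, Jedli\v{c}kov\'a and Kratochv\'il~\cite{BFJK} used this fact to control gadgets for covering regular trees. We combine it with blow-ups for Theorem~\ref{thm:pseudo} and with covers of large girth for Theorem~\ref{thm:factor}.

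Section~\ref{sec:prelim} contains the definitions and the basic properties of blocks. The algorithm is in Section~\ref{sec:easy}. The hardness part of Theorem~\ref{thm:pseudo} occupies Sections~\ref{sec:conflict} and~\ref{sec:twins}, which are divided according to the way the condition fails. Theorem~\ref{thm:factor} is proved in Section~\ref{sec:factor}, and Section~\ref{sec:end} lists open questions.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite, simple and non-empty unless stated otherwise. We write $[k]=\{1,\dots,k\}$, and $N_G(X)$ for the set of vertices with a neighbor in $X$. Both problems are trivial for $H=K_1$. From now on, $H$ is a connected graph with $n\ge2$ vertices and average degree $\bar d$.

A mapping $f\colon V_G\to V_H$ is a \emph{spanning projection} if it is a covering projection from some spanning subgraph $G'$ of $G$ to $H$. Equivalently, for every edge $uv$ of $H$, the graph $G$ has a perfect matching between the \emph{fibers} $f^{-1}(u)$ and $f^{-1}(v)$. In particular, all fibers have the same size. We always fix one such $G'$ and call its edges \emph{used}. A pseudo-covering is a spanning projection that is also a homomorphism from $G$ to $H$. Both of our problems clearly belong to NP.

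The counting fact mentioned above takes the following form; compare~\cite{BFJK}.

\begin{observation}\label{obs:cut}
Let $f\colon V_G\to V_H$ be a spanning projection and let $X\subseteq V_G$. If at most $p$ vertices of $X$ have a neighbor outside $X$, then $|f^{-1}(u)\cap X|-|f^{-1}(v)\cap X|\le p$ for all $u,v\in V_H$.
\end{observation}

\begin{proof}
A path from $u$ to $v$ lifts to vertex-disjoint paths in $G'$ that pair the two fibers. A lift that starts in $X$ and ends outside $X$ contains one of the $p$ vertices.
\end{proof}

We reduce from the following NP-complete problems~\cite{GJ,Sch}. Besides \textsc{3-SAT}, we use \textsc{NAE-3-SAT} and \textsc{1-in-3-SAT}, whose clauses are triples of variables without negations. The former asks for both truth values in each clause, and the latter for exactly one true variable in each clause. We also use \textsc{Exact Cover by $n$-Sets} for fixed $n\ge3$. Two further results are needed only for regular targets in Theorem~\ref{thm:factor}.

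\begin{proposition}[\cite{KPT,Fia}]\label{prop:regular}
If $H$ is a connected regular graph of degree at least three, then \textsc{$H$-Cover} is NP-complete.
\end{proposition}

\begin{proposition}[\cite{HKKK}]\label{prop:cycles}
Let $L$ be a non-empty set of integers, each at least three, that omits some integer greater than four. It is NP-hard to decide whether a graph has a $2$-factor with all cycle lengths in $L$.
\end{proposition}

\subsection*{Twins and relaxed projections}

Let $\bar u$ be the set of twins of a vertex $u\in V_H$, including $u$ itself. These \emph{twin classes} are independent sets, and two of them are joined by all possible edges or by none. They are the vertices of the \emph{reduced graph} $R$, in which two classes are adjacent if they are joined in $H$. Distinct vertices of $R$ have distinct neighborhoods. For $a\in V_R$, let $\deg_H a$ be the common degree in $H$ of the members of $a$.

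\begin{definition}
A \emph{relaxed projection} of a graph $G$ is a homomorphism $\varphi\colon G\to R$ such that for every ordered pair $(a,b)$ of adjacent twin classes and every $X\subseteq\varphi^{-1}(a)$,
\begin{equation}\label{eq:hall}
|a|\cdot|N_G(X)\cap\varphi^{-1}(b)|\ \ge\ |b|\cdot|X|.
\end{equation}
\end{definition}

If $f$ is a pseudo-covering, then $\bar f\colon g\mapsto\overline{f(g)}$ is a relaxed projection. Indeed, each vertex of $\bar f^{-1}(a)$ has $|b|$ used edges to $\bar f^{-1}(b)$, and each vertex of $\bar f^{-1}(b)$ has $|a|$ used edges to $\bar f^{-1}(a)$.

\begin{observation}\label{obs:relaxed}
Every relaxed projection $\varphi$ of $G$ has the following properties.
\begin{itemize}
\item[(a)] $\varphi(N_G(g))=N_R(\varphi(g))$ for every $g\in V_G$. In particular, twins of $G$ have the same image.
\item[(b)] $|\varphi^{-1}(a)|=|a|\,|V_G|/n$ for every $a\in V_R$. In particular, $\sum_{g\in V_G}\deg_H\varphi(g)=\bar d\,|V_G|$.
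\item[(c)] The restriction of $\varphi$ to a union of components of $G$ is a relaxed projection.
\end{itemize}
\end{observation}

\begin{proof}
For (a), take $X=\{g\}$ in~\eqref{eq:hall}. For (b), take $X=\varphi^{-1}(a)$ and use both orientations of each edge. This shows that $|\varphi^{-1}(a)|/|a|$ is constant on the connected graph $R$. Part (c) is immediate.
\end{proof}

\subsection*{Blocks}

A \emph{coupling} of two probability distributions on the vertices of a graph is a distribution on ordered pairs of \emph{adjacent} vertices with these two marginals. A coupling of two vertex sets is a coupling of the uniform distributions on them. Thus a partition is balanced if any two parts joined by an edge have a coupling.

A \emph{fractional homomorphism} from $G$ to $H$ is a $V_G\times V_H$ matrix whose rows are probability distributions, such that the rows of adjacent vertices have a coupling. This is the basic linear programming relaxation of a homomorphism. We call it \emph{uniform} if all its column sums are equal. A pseudo-covering, viewed as a $0/1$ matrix, is an example.

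The product of fractional homomorphisms $F\to G$ and $G\to H$ is a fractional homomorphism $F\to H$. To see this for an edge of $F$, first draw an edge of $G$ from its coupling, and then draw an edge of $H$ from the coupling of that edge. Products also preserve uniformity.

The next lemma is modeled on the correspondence between fractional automorphisms and equitable partitions~\cite{RSU}.

\begin{lemma}\label{lem:blocks}
The graph $H$ has a balanced partition that is refined by every balanced partition, and it can be computed in polynomial time. If $m$ is a uniform fractional homomorphism from $H$ to $H$ and $m(u,v)>0$, then $u$ and $v$ lie in the same block.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the set of uniform fractional homomorphisms from $H$ to $H$. It consists of doubly stochastic matrices, contains the identity, and is closed under products. With the couplings as extra variables, it is described by a linear program of polynomial size. In particular, it is compact and convex.

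By convexity, some $m^*\in\mathcal M$ has a support that contains the supports of all members of $\mathcal M$. This support can be found by maximizing each entry separately. As a relation on $V_H$, it is reflexive, and it is transitive because $(m^*)^2\in\mathcal M$. By Birkhoff's theorem, each of its pairs lies on a cycle of a permutation contained in the support. So it is also symmetric. Let $\mathcal P$ be the partition into its equivalence classes.

For a partition $\mathcal Q$, let $J_{\mathcal Q}$ be the matrix whose row $u$ is uniform on the part containing $u$. By definition, $\mathcal Q$ is balanced if and only if $J_{\mathcal Q}\in\mathcal M$. Hence every balanced partition refines $\mathcal P$. The restriction of $m^*$ to each part of $\mathcal P$ is positive and doubly stochastic, so the powers of $m^*$ converge to $J_{\mathcal P}$. Therefore $J_{\mathcal P}\in\mathcal M$, and $\mathcal P$ is balanced.
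\end{proof}

Exchanging two twins is an automorphism of $H$, so every block is a union of twin classes. We next show that one fractional solution determines the block to which each vertex is mapped.

\begin{lemma}\label{lem:forced}
Let $x$ be a uniform fractional homomorphism from $G$ to $H$, and let $\varphi$ be a relaxed projection of $G$. If $x(g,v)>0$, then $\varphi(g)$ is contained in the block of $v$.
\end{lemma}

\begin{proof}
Let $y$ be the $V_H\times V_G$ matrix whose row $u$ is uniform on $\varphi^{-1}(\bar u)$. By Observation~\ref{obs:relaxed}(b), all its column sums equal $n/|V_G|$, and~\eqref{eq:hall} can be written as
\[
\frac{|N_G(X)\cap\varphi^{-1}(b)|}{|\varphi^{-1}(b)|}\ \ge\ \frac{|X|}{|\varphi^{-1}(a)|}.
\]
By the max-flow min-cut theorem, $\varphi^{-1}(a)$ and $\varphi^{-1}(b)$ then have a coupling in $G$. So $y$ is a uniform fractional homomorphism from $H$ to $G$, and $yx$ is one from $H$ to $H$. For $u\in\varphi(g)$ we have $(yx)(u,v)\ge y(u,g)x(g,v)>0$. Now apply Lemma~\ref{lem:blocks}.
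\end{proof}

A \emph{conflict} is a pair of vertices of $H$ that lie in the same block, have a common neighbor, and are not twins. The condition of Theorem~\ref{thm:pseudo} says that $H\ne C_4$, that $H$ has no conflict, and that every twin class with at least two vertices has degree at most two.

\begin{lemma}\label{lem:noconflict}
Suppose that $H$ has no conflict. If blocks $A$ and $B$ are joined by an edge, then $N_H(u)\cap B$ is a single twin class for every $u\in A$. Twin classes in the same block have the same size and the same degree.
\end{lemma}

\begin{proof}
A coupling of $A$ and $B$ shows that $N_H(u)\cap B$ is non-empty. This set is a union of twin classes, and two different classes would give a conflict.

Let $a\subseteq A$ and $b\subseteq B$ be adjacent twin classes. In a coupling of $A$ and $B$, the first vertex lies in $a$ exactly when the second lies in $b$. Hence $|a|/|A|=|b|/|B|$. As $R$ is connected, this ratio is the same for all twin classes. This proves the claim about sizes, and the claim about degrees follows.
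\end{proof}

\section{Tractable targets}\label{sec:easy}

\begin{theorem}\label{thm:easy}
Suppose that $H\ne C_4$ has no conflict and that every twin class with at least two vertices has degree at most two. Then \PC{H} is solvable in polynomial time.
\end{theorem}

\begin{proof}
Two adjacent twin classes with at least two vertices each would form a component isomorphic to $C_4$. So every edge of $R$ has an end that is a one-element class.

We may assume that the input $G$ is connected. Use linear programming to find a uniform fractional homomorphism $x$ from $G$ to $H$, and reject if there is none. For each $g\in V_G$, let $B_g$ be the block of some vertex $v$ with $x(g,v)>0$. By Lemma~\ref{lem:forced}, every pseudo-covering $f$ satisfies $f(g)\in B_g$. If $gh$ is an edge, then by Lemma~\ref{lem:noconflict} the class $\bar f(h)$ is the only twin class in $B_h$ adjacent to $\bar f(g)$. Thus $\bar f$ is determined by its value at one vertex. By propagation we obtain at most $n$ candidates $\varphi$ for $\bar f$.

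For each candidate $\varphi$, test whether it is a homomorphism to $R$. Then, for each edge $ab$ of $R$ with $|a|=1$, test whether $\varphi^{-1}(a)\cup\varphi^{-1}(b)$ can be partitioned into stars of $G$, each with its center in $\varphi^{-1}(a)$ and with $|b|$ leaves in $\varphi^{-1}(b)$. This is a flow problem. Accept if some candidate passes all tests. If $f$ is a pseudo-covering, then its used edges show that $\bar f$ passes.

Conversely, let $\varphi$ pass, and fix the stars. We choose $f(g)\in\varphi(g)$ for each $g$, which always yields a homomorphism. It is a pseudo-covering if the leaves of each star are mapped bijectively to their twin class. This can be arranged separately for each class $b$ with $|b|\ge2$.

If $b$ has one neighbor, the stars in question are disjoint and we treat them one by one. If $b$ has two neighbors, we have two partitions of $\varphi^{-1}(b)$ into sets of size $|b|$. Regard these sets as vertices, and regard each $g\in\varphi^{-1}(b)$ as an edge joining the two sets that contain it. The result is a $|b|$-regular bipartite multigraph. By K\H{o}nig's theorem it has a proper edge coloring by the elements of $b$, and this coloring defines $f$ on $\varphi^{-1}(b)$.
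\end{proof}

\begin{example}\label{ex:leaves}
Take any connected graph and attach $\ell_v\ge2$ leaves to each vertex $v$, with the numbers $\ell_v$ pairwise distinct. We check that the blocks of the resulting graph are its twin classes, so that Theorem~\ref{thm:easy} applies.

Let $A$ be the block containing the leaves of $v$, and let $B$ be the block of $v$. Each vertex of $A$ has a neighbor in every block joined to $A$, so $B$ is the only such block. A coupling of $A$ and $B$ gives $\ell_v/|A|\le1/|B|$. If $A$ contained an original vertex $w$, then the leaves of $w$ would lie in $B$, and we would also have $\ell_w/|B|\le1/|A|$. This is impossible, as $\ell_v\ell_w>1$. So $A$ consists of leaves. The coupling now shows that each vertex of $B$ has exactly $|A|/|B|$ leaves, and hence $B=\{v\}$.
\end{example}

\section{Targets with a conflict}\label{sec:conflict}

We first show how to require that chosen vertices have the same image up to twins. The extra edges that express these requirements all meet a small set of vertices. They are therefore of no use to the matchings in a large blow-up.

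\begin{lemma}\label{lem:equal}
Given a graph $Q$ and an equivalence relation $\sim$ on $V_Q$, one can construct in polynomial time a graph $G$ with the following properties.
\begin{itemize}
\item[(a)] If $Q$ has a pseudo-covering to $H$ that is constant on the classes of $\sim$, then $G$ has a pseudo-covering to $H$.
\item[(b)] If $G$ has a pseudo-covering to $H$, then $Q$ has a relaxed projection that is constant on the classes of $\sim$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q=|V_Q|$ and $K=nq+1$. The vertex set of $G$ is $V_Q\times\{0,1,\dots,K\}$. For every edge $gh$ of $Q$, join $(g,i)$ to $(h,j)$ for all $i$ and $j$. In addition, whenever $g\sim g'$ and $g'h\in E_Q$, join $(g,0)$ to $(h,j)$ for all $j\in[K]$.

If $f$ is as in (a), then $(g,i)\mapsto f(g)$ is a homomorphism. The required matchings exist inside each layer $V_Q\times\{i\}$. This proves (a).

For (b), let $f$ be a pseudo-covering of $G$. For fixed $g$, the vertices $(g,1),\dots,(g,K)$ are twins in $G$. So they have a common image under $\bar f$, which we call $\varphi(g)$. Clearly $\varphi$ is a homomorphism from $Q$ to $R$.

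\medskip\noindent
\emph{Claim 1.} The mapping $\varphi$ is a relaxed projection.

\medskip\noindent
\emph{Proof of Claim 1.} Let $ab\in E_R$, let $X\subseteq\varphi^{-1}(a)$, and put $Y=N_Q(X)\cap\varphi^{-1}(b)$. Every neighbor of $X\times[K]$ in $\bar f^{-1}(b)$ lies in $Y\times[K]$ or in $V_Q\times\{0\}$. Inequality~\eqref{eq:hall} for $\bar f$ gives
\[
|a|\,(K|Y|+q)\ \ge\ |b|\,K|X|.
\]
Since $|a|q<K$, the integer $|a||Y|-|b||X|$ is greater than $-1$. Hence it is non-negative.

\medskip\noindent
\emph{Claim 2.} If $g\sim g'$, then $\varphi(g)=\varphi(g')$.

\medskip\noindent
\emph{Proof of Claim 2.} The vertex $(g,0)$ is adjacent to $(h,1)$ for every $h\in N_Q(g')$. By Claim~1 and Observation~\ref{obs:relaxed}(a),
\begin{equation}\label{eq:incl}
N_R(\varphi(g'))\subseteq N_R(\bar f(g,0))\qquad\text{whenever } g\sim g'.
\end{equation}
Observation~\ref{obs:relaxed}(b), applied to $\bar f$ and to $\varphi$, gives
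\[
\sum_{g\in V_Q}\deg_H\bar f(g,0)=(K+1)q\bar d-Kq\bar d=\sum_{g\in V_Q}\deg_H\varphi(g).
\]
So none of the inclusions~\eqref{eq:incl} with $g'=g$ is strict, and $\bar f(g,0)=\varphi(g)$ for all $g$. Now~\eqref{eq:incl} and the symmetry of $\sim$ show that $\varphi(g)$ and $\varphi(g')$ have the same neighborhood in $R$. Hence they are equal.
\end{proof}

Our variable gadget is a graph with two different pseudo-coverings. Its role resembles that of the multicovers in~\cite{KPT}. Let $P$ be the graph whose vertices are the triples $(u,u',i)$, where $u$ and $u'$ lie in a common block $A$ and $1\le i\le n!/|A|$. Two triples $(u,u',i)$ and $(v,v',j)$ are adjacent if $uv$ and $u'v'$ are both edges of $H$. The projections $f_1$ and $f_2$ to the first and second coordinate are homomorphisms to $H$, and all their fibers have size $n!$.

Call an edge $uv$ of $H$ \emph{supported} if some coupling of the block of $u$ and the block of $v$ gives $(u,v)$ positive probability. This does not depend on the order of $u$ and $v$, and it is preserved when either vertex is replaced by a twin. If blocks $A$ and $B$ are joined by an edge, then every vertex of $A$ has a supported edge to $B$.

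\begin{lemma}\label{lem:P}
Let $g=(u,u',1)$ and $h=(v,v',1)$ be adjacent vertices of $P$, and suppose that $u'v'$ is supported.
\begin{itemize}
\item[(a)] Some perfect matching between $f_1^{-1}(u)$ and $f_1^{-1}(v)$ contains $gh$.
\item[(b)] If $uv$ is supported as well and $\varphi$ is a relaxed projection of $P$, then the edges between $\varphi(g)$ and $\varphi(h)$ are supported.
\end{itemize}
In particular, $f_1$ and $f_2$ are pseudo-coverings.
\end{lemma}

\begin{proof}
Let $A$ be the block of $u$ and $B$ the block of $v$. Draw $(s',t')$ from a coupling of $A$ and $B$ that gives $(u',v')$ positive probability. Draw $i\in[n!/|A|]$ and $j\in[n!/|B|]$ uniformly and independently.

The ends of the random edge $(u,s',i)(v,t',j)$ are uniform on $f_1^{-1}(u)$ and $f_1^{-1}(v)$, and this edge equals $gh$ with positive probability. Its distribution, multiplied by $n!$, is a doubly stochastic matrix. So (a) follows from Birkhoff's theorem. Part (a) can be applied to every edge $uv$ of $H$, so $f_1$ is a pseudo-covering. By symmetry, so is $f_2$.

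For (b), independently draw $(s,t)$ from a coupling of $A$ and $B$ that gives $(u,v)$ positive probability. The ends of the random edge $(s,s',i)(t,t',j)$ are uniform on $f_1^{-1}(A)$ and $f_1^{-1}(B)$. By Lemma~\ref{lem:forced} with $x=f_1$, these are exactly the sets of vertices that $\varphi$ maps into $A$ and into $B$. Apply $\varphi$ to the two ends, and pick independent uniform members of the two resulting twin classes. By Observation~\ref{obs:relaxed}(b), we obtain a coupling of $A$ and $B$. It gives positive probability to every pair in $\varphi(g)\times\varphi(h)$.
\end{proof}

A \emph{fork} is a triple $(u;v,w)$ such that $v$ and $w$ are neighbors of $u$ that form a conflict, and $uw$ is supported. The next lemma provides two mutually exclusive events, which will encode the two truth values.

\begin{lemma}\label{lem:forks}
If $H$ has a conflict, then there are forks $(u;v,w)$ and $(u^*;v^*,w^*)$ such that no relaxed projection $\varphi$ of $P$ satisfies both
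\[
\varphi(v,w,1)=\bar v\qquad\text{and}\qquad\varphi(w^*,v^*,1)=\overline{v^*}.
\]
\end{lemma}

\begin{proof}
Take a conflict $v,w$ with a common neighbor $u$. If both $uv$ and $uw$ are supported, use the forks $(u;v,w)$ and $(u;w,v)$. The two equalities then prescribe different images for the same vertex.

Otherwise we may assume that $uv$ is not supported. Replace $w$ by a vertex in the block of $v$ such that $uw$ is supported. Choose $s$ in the block of $u$ such that $vs$ is supported. Since $uv$ is not supported, $w$ is not a twin of $v$ and $s$ is not a twin of $u$. So $(u;v,w)$ and $(v;u,s)$ are forks. The vertices $(v,w,1)$ and $(s,u,1)$ are adjacent in $P$, and both $vs$ and $wu$ are supported. By Lemma~\ref{lem:P}(b), these vertices cannot be mapped to $\bar v$ and $\bar u$, respectively.
\end{proof}

For a fork $(u;v,w)$, the clause gadget $D(u;v,w)$ is built as follows. Take three copies $P^1,P^2,P^3$ of $P$ and one copy $\hat H$ of $H$. Write $g^j$ for the copy of $g$ in $P^j$, and $\hat z$ for the copy of $z$ in $\hat H$. For every $z\in\bar v$, delete the edge $\hat u\hat z$. Then, for every $z\in\bar v$ and $j\in[3]$, join $\hat u$ to $(z,w,1)^j$ and join $\hat z$ to $(u,u,1)^j$.

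\begin{lemma}\label{lem:clause}
Map each $\hat z$ to $z$, and map each $P^j$ by $f_1$ or by $f_2$. If $f_1$ is chosen at least once, the result is a pseudo-covering from $D(u;v,w)$ to $H$.
\end{lemma}

\begin{proof}
Each added edge is mapped to $uw$ or to an edge $uz$ with $z\in\bar v$. So the mapping is a homomorphism. The four copies provide all the required matchings, except that the edges $\hat u\hat z$ with $z\in\bar v$ are missing.

Let $P^j$ be mapped by $f_1$, and let $z\in\bar v$. By Lemma~\ref{lem:P}(a), the matching over $uz$ in $P^j$ can be chosen to contain the edge between $(u,u,1)^j$ and $(z,w,1)^j$. Remove this edge, match $\hat u$ with $(z,w,1)^j$, and match $\hat z$ with $(u,u,1)^j$.
\end{proof}

\begin{theorem}\label{thm:conflict}
If $H$ has a conflict, then \PC{H} is NP-complete.
\end{theorem}

\begin{proof}
We reduce from \textsc{NAE-3-SAT}. Fix two forks as in Lemma~\ref{lem:forks}. Let $Q$ be the disjoint union of one copy $H^0$ of $H$, a copy $P_\xi$ of $P$ for each variable $\xi$, and two gadgets $D=D(u;v,w)$ and $D^*=D(u^*;v^*,w^*)$ for each clause. Let $\sim$ be generated by the following rules, applied for each clause $(\xi_1,\xi_2,\xi_3)$ and each $j\in[3]$.
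\begin{itemize}
\item The vertex $\hat z$ of $D$ or $D^*$ is equivalent to the copy of $z$ in $H^0$.
\item The vertex $(s,s',i)^j$ of $D$ is equivalent to the vertex $(s,s',i)$ of $P_{\xi_j}$.
\item The vertex $(s,s',i)^j$ of $D^*$ is equivalent to the vertex $(s',s,i)$ of $P_{\xi_j}$.
\end{itemize}
The reduction outputs the graph $G$ of Lemma~\ref{lem:equal}.

Suppose that the formula has a solution. Map $H^0$ and all copies $\hat H$ identically. If $\xi$ is true, use $f_1$ on $P_\xi$ and on its associated copies in the gadgets $D$, and use $f_2$ on its associated copies in the gadgets $D^*$. If $\xi$ is false, exchange $f_1$ and $f_2$. This mapping is constant on the classes of $\sim$. Each clause has a true and a false variable, so by Lemmas~\ref{lem:P} and~\ref{lem:clause} it is a pseudo-covering of $Q$. Hence $G$ has a pseudo-covering.

Conversely, suppose that $G$ has a pseudo-covering. Then $Q$ has a relaxed projection $\varphi$ that is constant on the classes of $\sim$. By Observation~\ref{obs:relaxed}, its restriction to $H^0$ induces a homomorphism $\alpha\colon R\to R$, and exactly $|a|$ vertices of $H^0$ are mapped to each class $a$. So $\alpha$ is surjective. It is therefore an automorphism of $R$, and it preserves the sizes of twin classes. After replacing $\varphi$ by $\alpha^{-1}\circ\varphi$, we have $\varphi(\hat z)=\bar z$ in every clause gadget.

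Declare $\xi$ true if $\varphi$ maps the vertex $(v,w,1)$ of $P_\xi$ to $\bar v$. Consider a clause $(\xi_1,\xi_2,\xi_3)$. In its gadget $D$, the vertex $\hat u$ has a neighbor mapped to $\bar v$. This neighbor does not lie in $\hat H$, so it is $(z,w,1)^j$ for some $z\in\bar v$ and some $j$. In $P_{\xi_j}$, the vertex $(z,w,1)$ is a twin of $(v,w,1)$. Hence $\xi_j$ is true.

The same argument for $D^*$ gives an index $j'$ such that the vertex $(w^*,v^*,1)$ of $P_{\xi_{j'}}$ is mapped to $\overline{v^*}$. The restriction of $\varphi$ to $P_{\xi_{j'}}$ is a relaxed projection, so $\xi_{j'}$ is false by Lemma~\ref{lem:forks}.
\end{proof}

\section{Targets with twins}\label{sec:twins}

Two kinds of hard target remain: targets without a conflict that have distinct twins of degree at least three, and the cycle $C_4$. Here the difficulty lies in the choice of images inside twin classes, which relaxed projections do not record. Complete bipartite targets were treated in~\cite{CP}, but the proofs below do not rely on that paper.

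\begin{theorem}\label{thm:twins}
Suppose that $H$ has no conflict and has a twin class $T$ of size $t\ge2$ and degree $d\ge3$. Then \PC{H} is NP-complete.
\end{theorem}

\begin{proof}
We reduce from \textsc{1-in-3-SAT}. Introduce new variables $\gamma_1,\dots,\gamma_t$. Form the list $(\gamma_1,\dots,\gamma_t)$ and, for each clause $(\xi,\eta,\zeta)$, the list
\[
(\xi,\eta,\zeta,\gamma_1,\gamma_3,\gamma_3,\gamma_4,\gamma_4,\dots,\gamma_t,\gamma_t)
\]
of length $2t$. A coloring with $t$ colors is \emph{even} on a list or a set if all $t$ colors occur there equally often. A coloring of the variables is even on all lists exactly when the $\gamma_i$ have distinct colors and each clause has one variable colored like $\gamma_1$ and two colored like $\gamma_2$. So such a coloring exists if and only if the formula has a solution.

Let $k$ be the total length of the lists. For each occurrence $o$ of a variable in a list, create one element $e_o$ and a set $Z_o$ of $t-1$ further elements. Order the occurrences of each variable cyclically, and let $o^+$ be the successor of $o$. We define $d$ partitions of the $kt$ elements into \emph{groups}.
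\begin{itemize}
\item The groups of $\mathcal G_1$ are the sets $\{e_{o^+}\}\cup Z_o$.
\item For $1<j<d$, the groups of $\mathcal G_j$ are the sets $\{e_o\}\cup Z_o$.
\item The partition $\mathcal G_d$ has two groups for each list. One consists of the elements $e_o$ of its occurrences, and the other is the union of the corresponding sets $Z_o$.
\end{itemize}
All group sizes are divisible by $t$. A coloring of the elements is even on the groups of $\mathcal G_1,\dots,\mathcal G_{d-1}$ exactly when the elements $e_o$ of each variable share one color and each $Z_o$ receives the other $t-1$ colors. In that case, it is even on the two groups of a list exactly when the resulting coloring of the variables is even on that list. Hence the formula has a solution if and only if some coloring of the elements is even on all groups.

Let $u_1,\dots,u_d$ be the neighbors of $T$. The graph $G$ consists of the elements and of a set $V_z$ of $k$ vertices for each $z\in V_H\setminus T$. For each edge $zz'$ of $H-T$, join $V_z$ completely to $V_{z'}$. For each $j\in[d]$, distribute the vertices of $V_{u_j}$ among the groups of $\mathcal G_j$, so that a group $W$ receives $|W|/t$ of them. Join each of these vertices to all elements of its group.

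Given a coloring that is even on all groups, identify the colors with the vertices of $T$ and map each $V_z$ to $z$. This is a pseudo-covering.

Conversely, let $f$ be a pseudo-covering of $G$. Sending each element to the uniform distribution on $T$ and each $V_z$ to $z$ defines a uniform fractional homomorphism. By Lemma~\ref{lem:forced}, $f$ maps the elements into the block $A$ containing $T$, and it maps each $V_z$ into the block of $z$. By Lemma~\ref{lem:noconflict}, all twin classes in $A$ have size $t$ and degree $d$. Number the members of each such class by $1,\dots,t$, and color each element by the number of its image.

Let $g\in V_{u_j}$. By Lemma~\ref{lem:noconflict}, we have $N_H(u_j)\cap A=T$. So the neighbors of $g$ that are mapped into $A$ are exactly the elements of its group. By the same lemma, $N_H(f(g))\cap A$ is one twin class. Thus $g$ has exactly $t$ used edges to its group, and their ends have distinct colors.

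For $j<d$, the groups have size $t$. They are therefore evenly colored, and all edges between $V_{u_j}$ and the elements are used. Each element has $d$ used edges, so exactly one of them leads to $V_{u_d}$. Consequently, each group of $\mathcal G_d$ is partitioned into sets of $t$ elements with distinct colors. The coloring is even on all groups.
\end{proof}

For $C_4$ we adapt the textbook reduction for directed Hamiltonian cycles~\cite{HU}.

\begin{proposition}[\cite{CP}]\label{prop:C4}
The problem \PC{C_4} is NP-complete.
\end{proposition}

\begin{proof}
A graph has a pseudo-covering to $C_4$ if and only if it is bipartite and has a $2$-factor with all cycle lengths divisible by four. Given a digraph, replace each vertex by a path on six vertices, and replace each arc by an edge from the last vertex of one path to the first vertex of the other. The resulting graph is bipartite, and each of its $2$-factors contains all these paths. So it has a pseudo-covering to $C_4$ if and only if the vertices of the digraph can be partitioned into directed cycles of even length. We reduce \textsc{3-SAT} to the latter problem.

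For each clause, take vertices $p_i,q_i$ and arcs $p_ip_{i+1}$, $q_iq_{i-1}$ and $p_iq_i$, for $i\in\mathbb Z_3$. The $i$-th literal occurrence of the clause has \emph{entry} $p_i$ and \emph{exit} $q_i$. For each variable, take two vertices $s,s'$ and the arc $ss'$. For each of its two literals, add a \emph{chain} of arcs: from $s'$ to the entry of the first occurrence, from each exit to the next entry, and from the last exit to $s$. The chain of a literal that does not occur is the single arc $s's$.

Consider a partition into directed cycles and a clause. Let $I$ be the set of those $i$ for which $p_i$ is entered along a chain. Then $p_ip_{i+1}$ is chosen exactly when $i+1\notin I$, and $p_iq_i$ exactly when $i+1\in I$. Consequently $q_iq_{i-1}$ is chosen exactly when $i\notin I$, and $q_i$ is left along a chain exactly when $i\in I$. Hence each chain is chosen entirely or not at all, and exactly one chain of each variable is chosen. If $I$ is empty, the partition contains a triangle. So if all cycles are even, the literals of the chosen chains satisfy the formula.

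Conversely, choose the chains of the true literals in a satisfying assignment. In each clause, $I$ is non-empty. The arcs described above split the six vertices of the clause into paths from $p_i$ to $q_i$, for $i\in I$, each with an even number of vertices. Together with the arcs $ss'$, we obtain one even cycle for each variable, and these cycles partition the vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pseudo}]
If the condition holds, apply Theorem~\ref{thm:easy}. If it fails, then one of Theorem~\ref{thm:conflict}, Theorem~\ref{thm:twins} and Proposition~\ref{prop:C4} applies. By Lemma~\ref{lem:blocks}, the condition can be tested in polynomial time.
\end{proof}

\section{Packing by covers}\label{sec:factor}

In \SF{H}, unused edges impose no constraints. Twins of the input may then have unrelated images, and we need other gadgets. For targets with a leaf, we follow the design of the reduction of Kirkpatrick and Hell~\cite{KH}. A count of fibers shows that larger covers of $H$ give no additional solutions.

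\begin{lemma}\label{lem:leaf}
If $n\ge3$ and $H$ has a leaf, then \SF{H} is NP-complete.
\end{lemma}

\begin{proof}
Fix a leaf $\ell$ of $H$. A \emph{selector} between two vertices is a new copy of $H-\ell$ in which the copy $p$ of the neighbor of $\ell$ is joined to both of these vertices.

Consider a selector and a spanning projection $f$ of a graph containing it. Put $u=f(p)$, and let $k_v$ be the number of vertices of the selector that are mapped to $v$. Only $p$ has neighbors outside the selector. So $k_v=k_w$ for every edge $vw$ of $H-u$. For a neighbor $v$ of $u$, we have $k_v=k_u-1$ if the used edge over $uv$ at $p$ leaves the selector, and $k_v=k_u$ otherwise.

Since $k_u\ge1$ and $\sum_vk_v=n-1$, it follows that $k_u=1$ and that $k_v=0$ for exactly one $v$. This $v$ forms a component of $H-u$, so it is a leaf. Thus exactly one used edge leaves the selector, and its outer end has no other used edge. We say that the selector \emph{takes} this end.

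We reduce from \textsc{Exact Cover by $n$-Sets}. Create a vertex for each element of the ground set. For each given set $S$, create a copy $H_S$ of $H$, pair its vertices with the elements of $S$, and put a selector between the two vertices of each pair.

Suppose that there is an exact cover. For each chosen set $S$, use $H_S$ as a component and let its selectors take the elements of $S$. For every other set, let its selectors take the vertices of $H_S$. This partitions the graph into copies of $H$.

Conversely, consider a spanning projection. Each element has a used edge, so it is taken by exactly one selector. The vertices of $H_S$ that are not taken have all their used edges among themselves. Their number is therefore divisible by $n$, so it is $0$ or $n$. The sets $S$ for which it is $n$ form an exact cover.
\end{proof}

Now suppose that $H$ has minimum degree at least two and is not regular. Fix an edge $uv$ with $\deg u\ne\deg v$. The \emph{type} of a vertex of $H$ is its class in the coarsest equitable partition. The type of a vertex determines the multiset of the types of its neighbors, so $u$ and $v$ have different types. Given a mapping $f$ to $V_H$, the \emph{$f$-type} of a vertex $g$ is the type of $f(g)$. Color refinement on $H$ stabilizes within $n$ rounds. Hence, if $f$ is a covering projection, then the $f$-type of $g$ depends only on the tree of walks of length at most $n$ that start at $g$.

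Recall that $H$ has finite covers of arbitrarily large girth. Indeed, given a cover $M$, take the cover of $M$ with vertex set $V_M\times\mathbb Z_2^{E_M}$ in which moving along an edge $e$ changes the coordinate $e$. A cycle in this cover projects to a closed non-backtracking walk that traverses each edge an even number of times. So the girth at least doubles.

Let $\psi\colon M\to H$ be a covering projection, and let $u_0v_0$ be an edge of $M$ with $\psi(u_0)=u$ and $\psi(v_0)=v$. The \emph{frame} is the graph $F=M-\{u_0,v_0\}$. Its \emph{$u$-ports} are the former neighbors of $u_0$, and its \emph{$v$-ports} are the former neighbors of $v_0$.

\begin{lemma}\label{lem:frame}
Suppose that the girth of $M$ is sufficiently large in terms of $n$. Let $G$ contain $F$ as an induced subgraph in which only ports have neighbors outside $F$, and let $f\colon V_G\to V_H$ be a spanning projection. Then the $f$-type and the $\psi$-type agree on $F$. Moreover, each port has exactly one used edge leaving $F$. The $f$-type of its other end is the type of $u$ for a $u$-port, and the type of $v$ for a $v$-port.
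\end{lemma}

\begin{proof}
There are fewer than $2n$ ports. By Observation~\ref{obs:cut}, every fiber of $f$ has at least $|V_F|/n-2n$ vertices in $F$. So the degrees in $G'$ of the vertices of $F$ sum to at least $\bar d\,|V_F|-2n^3$. At most $2n^2$ used edges leave $F$, and $2|E_F|\le\bar d\,|V_M|\le\bar d\,|V_F|+2n$. It follows that $F$ has at most $3n^3$ unused edges.

Let $W$ be the set of vertices of $F$ whose $f$-type and $\psi$-type differ. Suppose that a vertex of $F$ has distance more than $n$ in $M$ from all ports and from all ends of unused edges of $F$. Then its walks of length at most $n$ are the same in $G'$ and in $M$, so it is not in $W$. Hence $|W|\le c$ for a number $c$ that depends only on $n$. We require the girth of $M$ to exceed $n(c+2)$. In particular, no two ports are adjacent.

Let $g\in V_F\setminus W$ be a vertex other than a port. Its degree in $G'$ equals its degree in $M$, so all its edges are used. The $f$-types and the $\psi$-types of its neighbors form the same multiset. Therefore $g$ cannot have exactly one neighbor in $W$.

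Let $Y$ be the subgraph of $M$ formed by the edges with an end in $W\cup\{u_0,v_0\}$. It has at most $n(c+2)$ edges, so it is a forest. The vertices of $W\cup\{u_0,v_0\}$ have degree at least two in $Y$. By the previous paragraph, so do all other vertices of $Y$ that are not ports. Hence every leaf of $Y$ is a port whose only edge in $Y$ leads to $u_0$ or $v_0$. As $u_0v_0$ is an edge of $Y$, a path between two leaves has no inner vertices other than $u_0$ and $v_0$. But in a forest, every vertex of degree at least two is an inner vertex of such a path. So $W$ is empty.

Every edge of $F$ has an end that is not a port, so all edges of $F$ are used. A port has the same degree in $G'$ as in $M$, so it has exactly one further used edge. Comparing the multisets of the types of its neighbors gives the $f$-type of the other end.
\end{proof}

\begin{lemma}\label{lem:irregular}
If $H$ has minimum degree at least two and is not regular, then \SF{H} is NP-complete.
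\end{lemma}

\begin{proof}
Fix $M$ as in Lemma~\ref{lem:frame}. We reduce from \textsc{1-in-3-SAT}. Let $k$ be the total number of occurrences of variables, and define the cyclic successor $o^+$ of an occurrence $o$ as before. The graph $G$ consists of $k$ frames and of an edge $x_oy_o$ for each occurrence $o$. We call the vertices $x_o$ and $y_o$ \emph{free}, and we attach them as follows.
\begin{itemize}
\item For each clause, join its three vertices $x_o$ to all $u$-ports of one frame. Join its three vertices $y_o$ to all $u$-ports of two other frames.
\item For each occurrence $o$, join $y_o$ and $x_{o^+}$ to all $v$-ports of one frame.
\end{itemize}
Each frame is used exactly once in the first step and exactly once in the second.

Suppose that the formula has a solution. Map the frames by $\psi$. Map $(x_o,y_o)$ to $(u,v)$ if the variable of $o$ is true, and to $(v,u)$ otherwise. In each clause, one vertex $x_o$ and two vertices $y_o$ are mapped to $u$. In each pair $\{y_o,x_{o^+}\}$, one vertex is mapped to $v$. So every free vertex can replace the missing vertex $u_0$ or $v_0$ of one frame. Together with the edges $x_oy_o$, this gives a spanning cover.

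Conversely, let $f$ be a spanning projection of $G$. Call a free vertex a \emph{$u$-vertex} or a \emph{$v$-vertex} if its $f$-type is that of $u$ or of $v$, respectively. We have $|V_G|=k|V_M|$, and all fibers have the same size. Since the types in the frames are given by Lemma~\ref{lem:frame}, there are exactly $k$ $u$-vertices and $k$ $v$-vertices.

Let $r$ be the number of neighbors of $u$ that have the type of $v$. There are $kr$ used edges between $u$-vertices and vertices of that $f$-type. By Lemma~\ref{lem:frame}, exactly $k(r-1)$ of them end in ports. The other $k$ must be the edges $x_oy_o$. So each edge $x_oy_o$ is used and joins a $u$-vertex to a $v$-vertex.

It follows that each $u$-vertex has $\deg u-1\ge1$ used edges to $u$-ports, and each $v$-vertex has $\deg v-1\ge1$ used edges to $v$-ports. A frame has $\deg v-1$ $v$-ports, each with one used edge to a $v$-vertex. Hence each pair $\{y_o,x_{o^+}\}$ contains exactly one $v$-vertex, and $x_o$ and $x_{o^+}$ have the same $f$-type. The same count for $u$-ports shows that exactly one of the three vertices $x_o$ of each clause is a $u$-vertex. Declaring a variable true if its vertices $x_o$ are $u$-vertices gives a solution.
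\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
For $H=K_2$, the problem asks for a perfect matching. Let $n\ge3$. By Lemmas~\ref{lem:leaf} and~\ref{lem:irregular}, we may assume that $H$ is regular of degree $d\ge2$. If $d=2$, apply Proposition~\ref{prop:cycles} to the set of positive multiples of $n$. If $d\ge3$, apply Proposition~\ref{prop:regular}: only $d$-regular graphs can cover $H$, and a $d$-regular graph has a spanning subgraph that covers $H$ exactly when it covers $H$ itself.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We have determined the complexity of \PC{H} and \SF{H} for every connected simple target. For pseudo-coverings, the coarsest balanced partition plays the role that the degree partition plays for covers, and linear programming takes the place of color refinement.

Disconnected targets need a separate study, because one component can hide the hardness of another. For instance, every graph with a pseudo-covering to the four-vertex path also has one to $K_2$. Targets with loops, multiple edges or semi-edges are another natural extension. They bring new tractable cases of \SF{H}, such as the $2$-factor problem.

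Finally, the hardness results of Chalopin and Paulusma for packings hold for bipartite inputs. The graphs constructed in Section~\ref{sec:factor} need not be bipartite, even when $H$ is. We expect that this restriction does not affect the classification.

\begin{conjecture}
For every connected bipartite graph $H$ with at least three vertices, the problem \SF{H} is NP-complete for bipartite input graphs.
\end{conjecture}

\end{document}
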